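\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Higher order isometric liftings]{Higher order isometric liftings and the growth of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hilbert space operator lifts to an $m$-isometry for some $m$ exactly when its powers grow polynomially. We find the least $m$ that a given exponent of growth guarantees. All operators with $\|T^k\|=O(k^\alpha)$ have an $m$-isometric lifting if and only if $\alpha<1/4$ when $m=2$, and if and only if $\alpha<m/2-1$ when $m\geq3$. In particular, every power bounded operator lifts to a $2$-isometry. We also characterize the operators with a $2$-isometric lifting by an inequality for local Dirichlet integrals, and show that this class is invariant under similarity.
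\end{abstract}
\subjclass[2020]{47A20, 47A45, 47A60, 46E22}
\keywords{$m$-isometry; lifting; power bounded operator; local Dirichlet integral; operator model}
\maketitle

\section*{INTRODUCTION}

Let $H$ and $K$ be complex Hilbert spaces. All operators in this paper are bounded and linear. An operator $S$ on $K$ is an $m$-isometry if
$$\sum_{k=0}^m(-1)^{m-k}\binom mk S^{*k}S^k=0,$$
or equivalently, if $S^{*k}S^k$ is a polynomial in $k$ of degree less than $m$. It is expansive if $S^*S\geq I$, and analytic if $\bigcap_kS^kK=\{0\}$. If $H\subseteq K$ and $P_HS=TP_H$, where $P_H$ is the orthogonal projection onto $H$, then $S$ is called a lifting of the operator $T$ on $H$. In that case $T^k=P_HS^k|H$. So an operator with an $m$-isometric lifting satisfies
\begin{equation}\label{necessary}
\|T^k\|^2=O(k^{m-1}).
\end{equation}

By Sz.-Nagy's theorem (\cite{SN53}), the operators with an isometric lifting are the contractions. The case $m=2$ was taken up by Badea and Suciu \cite{BS19,BS21}, who obtained $2$-isometric liftings for concave operators and for operators similar to contractions. The latter class does not contain all power bounded operators (\cite{Fo64}), nor even all polynomially bounded ones (\cite{Pi97}). In 2021, Badea, M\"uller and Suciu \cite{BMS21} proved a partial converse of (\ref{necessary}): if $m\geq3$ and
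\begin{equation}\label{sufficient}
\|T^k\|^2=O(k^{m-3}),
\end{equation}
then $T$ has an expansive analytic $m$-isometric lifting. Thus power bounded operators lift to $3$-isometries. Further classes of operators are treated in \cite{Bu25,Su22}. Conditions (\ref{necessary}) and (\ref{sufficient}) differ by two powers of $k$, and this leaves the problem of finding the least order of a lifting that a given growth guarantees. To our knowledge the problem has remained open, even for power bounded operators. We solve it here for every exponent of growth.

Our approach is related to the operator model of Gu and Luo \cite{GL}, see also \cite{LGR}. They study $2n$-isometries $S$ for which $S^*S-I$ has rank one and which are obtained from the unilateral shift by attaching terms with range in its wandering subspace. They realize such an operator as multiplication by $z$ on a de Branges--Rovnyak space $H(b)$. For $n=1$ these operators are the Brownian shifts of Agler and Stankus \cite{AS}, and the spaces are local Dirichlet spaces (\cite{Sa97}). We use a similar splitting with a defect of arbitrary rank. It gives control of an indefinite Toeplitz form attached to $T$, and with this control we can build a function space on which multiplication by $z$ is a lifting of $T$.

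Let $\T$ be the unit circle, $\|\cdot\|_\infty$ the supremum norm on $\T$, and $Lf=(f-f(0))/z$ the backward shift. For a polynomial $p=\sum a_kz^k$ with square matrix coefficients, put $p(T)=\sum a_k\otimes T^k$ and
$$D_\zeta(p)=\sum_{k\geq1}(L^kp)(\zeta)^*(L^kp)(\zeta),\quad\zeta\in\T.$$
For scalar $p$ this is the local Dirichlet integral $\|(p-p(\zeta))/(z-\zeta)\|_{H^2}^2$ of \cite{RS91}. We prove two theorems.

\begin{theorem}\label{main1}
Let $T$ be an operator on $H$ and $m\geq2$. Then $T$ has an expansive $m$-isometric lifting if and only if there are an expansive $m$-isometry $S$ and a constant $C$ such that $\|p(T)\|\leq C\|p(S)\|$ for all matrix polynomials $p$. Moreover, $T$ has a $2$-isometric lifting if and only if there is a constant $C$ such that for all matrix polynomials $p$,
\begin{equation}\label{criterion}
\|p(T)\|\leq C\Big(\|p(0)\|+\sup_{\zeta\in\T}\|D_\zeta(p)\|^{1/2}\Big).
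\end{equation}
\end{theorem}

For $m=1$, a constant $C>1$ gives a lifting only after a similarity, by Paulsen's theorem (\cite[Chapter 9]{Pa02}). For $m\geq2$ no similarity is needed. Now define
$$\alpha_2=\frac14,\qquad\alpha_m=\frac m2-1\quad(m\geq3).$$

\begin{theorem}\label{main2}
Let $m\geq2$ and $\alpha\geq0$. Every Hilbert space operator $T$ with $\|T^k\|=O(k^\alpha)$ has an $m$-isometric lifting if and only if $\alpha<\alpha_m$. In particular, every power bounded operator has a $2$-isometric lifting.
\end{theorem}

Section 1 contains the construction of the lifting and the proof of Theorem \ref{main1}. In Section 2 we prove Theorem \ref{main2}, first below the exponent $\alpha_m$ and then at that exponent.

\section{Lifting model}

\subsection{Expansive $m$-isometries}
The general theory of $m$-isometries was developed by Agler and Stankus \cite{AS}. A $2$-isometry $S$ is always expansive, because $S^{*k}S^k=I+k(S^*S-I)\geq0$ for all $k$. Richter \cite{Ri91} represented the cyclic analytic $2$-isometries as shifts on Dirichlet type spaces, and Olofsson \cite{Ol04} treated arbitrary multiplicity.

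The simplest example is the operator $B_\zeta$ of multiplication by $z$ on the completion of the polynomials in the norm
$$\|f\|^2=\|f\|_{H^2}^2+D_\zeta(f).$$
Here $\|zf\|^2=\|f\|^2+|f(\zeta)|^2$ and $|f(\zeta)|\leq|f(0)|+|(Lf)(\zeta)|\leq\sqrt2\|f\|$. So $B_\zeta$ is a $2$-isometry and $\|B_\zeta\|\leq\sqrt3$. It is one of the models of degree one in \cite{GL}.

We write $H[z]$ for the polynomials with coefficients in $H$. If $f=\sum h_kz^k\in H[z]$, then $f(T)$ denotes the vector $\sum T^kh_k$. If $X:H\to K$ is an operator, then $Xf=\sum(Xh_k)z^k$.

In \cite{GL}, a $2n$-isometry with rank one defect is put in triangular form with an isometry in the corner, and the other entries of the first row map into the wandering subspace of that isometry. The Brownian unitaries of \cite{AS} have the same feature. We need the following version for a general expansive operator.

\begin{lemma}\label{splitting}
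Let $S$ be an expansive operator on $K$ and $\Delta=S^*S-I$. There are a Hilbert space $K'\supseteq K$ and isometries $V:K'\to K'$, $W:K\to K'$ such that $W^*V=0$ and
$$Sy=Vy+W\Delta^{1/2}y,\quad y\in K.$$
The spaces $V^lWK$, $l\geq0$, are mutually orthogonal, and for $g\in K[z]$,
\begin{equation}\label{expansion}
g(S)=g(V)+\sum_{l\geq0}V^lW\Delta^{1/2}(L^{l+1}g)(S).
\end{equation}
\end{lemma}
\begin{proof}
Let $G\subseteq K\oplus K$ be the graph of $\Delta^{1/2}$. The map $(y,\Delta^{1/2}y)\mapsto Sy$ is an isometry from $G$ into $K$. Put $K'=K\oplus K''$, where $K''$ is infinite dimensional and $\dim K''\geq\dim K$. The orthogonal complement of $G$ in $K'\oplus K$ has the same dimension as $K''$. Sending it isometrically into $K''$, we extend our map to an isometry from $K'\oplus K$ into $K'$. Let $V$ and $W$ be its restrictions to the two summands. Then $W^*V=0$, which gives the orthogonality. Finally,
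$$g(S)=g(0)+S(Lg)(S)=g(0)+V(Lg)(S)+W\Delta^{1/2}(Lg)(S),$$
and (\ref{expansion}) follows by induction on the degree of $g$.
\end{proof}

\subsection{Lifting model}
Let $m\geq2$. In the next two lemmas we assume that $S$ is an expansive $m$-isometry on $K$, and that $X:H\to K$, $Y:K\to H$ are operators with
\begin{equation}\label{factor}
T^k=YS^kX,\quad k\geq0.
\end{equation}
Let $\Delta$, $V$, $W$ be as in Lemma \ref{splitting}. For $f=\sum h_kz^k\in H[z]$ define the quadratic forms
\begin{align*}
\Phi(f)&=\|\Delta^{1/2}(Xf)(S)\|^2+\|(Xf)(V)\|^2+\|(Y^*f)(V)\|^2,\\
\cD(f)&=\sum_{k\geq1}\Phi(L^kf),\\
\Theta(f)&=\sum_{k\geq0}\Big(2\re\La(L^kf)(T),h_k\Ra-\|h_k\|^2\Big).
\end{align*}
The form $\cD$ plays the role of a Dirichlet integral, and it does not depend on $h_0$. The Toeplitz form $\Theta$ replaces the Hardy norm, but it need not be positive. We have
\begin{equation}\label{shiftrule}
\Theta(zf)=\Theta(f),\qquad\cD(zf)=\cD(f)+\Phi(f).
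\end{equation}
Since $\|\Delta^{1/2}S^ky\|^2=\|S^{k+1}y\|^2-\|S^ky\|^2$ and $V$ is an isometry, $\Phi(z^kf)$ is a polynomial in $k$ of degree at most $m-2$.

Put $r=f-h_0$. Both $\Theta(f)-\Theta(r)$ and $\|f(T)\|^2-\|r(T)\|^2$ are equal to $\|h_0\|^2+2\re\La r(T),h_0\Ra$. Hence
\begin{equation}\label{cancel}
\Theta(f)=\|f(T)\|^2+\Theta(r)-\|r(T)\|^2.
\end{equation}

\begin{lemma}\label{estimate}
There is a constant $C$ such that for all $f\in H[z]$,
$$\sum_{k\geq1}\|h_k\|^2+\|r(T)\|^2+\Phi(r)+|\Theta(r)|\leq C\,\cD(f).$$
\end{lemma}
\begin{proof}
For $k\geq1$ let
$$y_k=(XL^kf)(S),\quad u_k=(XL^kf)(V),\quad d_k=\Delta^{1/2}y_k,$$
and let $w=(Y^*Lf)(V)=\sum_{k\geq1}V^{k-1}Y^*h_k$. By the definition of $\cD$,
$$\sum_{k\geq1}\big(\|d_k\|^2+\|u_k\|^2\big)+\|w\|^2\leq\cD(f).$$
By (\ref{factor}) and (\ref{expansion}),
\begin{equation}\label{yk}
(L^kf)(T)=Yy_k,\qquad y_k=u_k+\sum_{l\geq0}V^lWd_{k+l+1}.
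\end{equation}
In particular $\|y_1\|^2\leq2\cD(f)$. The bounds for the first three terms in the lemma now follow from
\begin{gather*}
\|h_k\|\leq\|Y\|\,\|Xh_k\|=\|Y\|\,\|u_k-Vu_{k+1}\|,\qquad r(T)=TYy_1,\\
\Phi(r)=\|\Delta^{1/2}Sy_1\|^2+\|u_1\|^2+\|w\|^2.
\end{gather*}

To bound $\Theta(r)$ it remains to estimate $\sum_{k\geq1}\La y_k,Y^*h_k\Ra$. Since $W^*V=0$, for $n\geq2$ we have
$$W^*V^{*(n-2)}w=\sum_{k=1}^{n-1}W^*V^{*(n-1-k)}Y^*h_k.$$
So (\ref{yk}), with $n=k+l+1$, gives
$$\sum_{k\geq1}\La y_k,Y^*h_k\Ra=\sum_{k\geq1}\La u_k,Y^*h_k\Ra+\sum_{n\geq2}\La d_n,W^*V^{*(n-2)}w\Ra.$$
The spaces $V^lWK$ are mutually orthogonal, hence $\sum_{n\geq2}\|W^*V^{*(n-2)}w\|^2\leq\|w\|^2$. By the Cauchy--Schwarz inequality, both sums on the right are bounded in modulus by a constant multiple of $\cD(f)$.
\end{proof}

\begin{lemma}\label{model}
Let $C$ be as in Lemma \ref{estimate} and $M=C+1$. Then
$$\|f\|_{\cK}^2=\Theta(f)+M\cD(f)$$
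defines an inner product norm on $H[z]$. On the completion $\cK$, the operator $M_z$ of multiplication by $z$ is an expansive analytic $m$-isometric lifting of $T$.
\end{lemma}
\begin{proof}
By (\ref{cancel}) and Lemma \ref{estimate},
\begin{equation}\label{twosided}
\|f(T)\|^2+\cD(f)\leq\|f\|_{\cK}^2\leq\|f(T)\|^2+2M\cD(f).
\end{equation}
Since $f(T)=h_0+r(T)$ and $\|r(T)\|^2\leq C\cD(f)$, the quantity $\|f\|_{\cK}^2$ is comparable to $\|h_0\|^2+\cD(f)$. By Lemma \ref{estimate} it vanishes only for $f=0$, and
$$\Phi(f)\leq2\Phi(h_0)+2\Phi(r)\leq C'\|f\|_{\cK}^2$$
for some constant $C'$. From (\ref{shiftrule}) we get
\begin{equation}\label{defect}
\|zf\|_{\cK}^2=\|f\|_{\cK}^2+M\Phi(f).
\end{equation}
Thus $M_z$ is bounded and expansive. Also $\|z^kf\|_{\cK}^2$ is a polynomial in $k$ of degree less than $m$, so $M_z$ is an $m$-isometry.

The constants form an isometric copy of $H$ in $\cK$. By (\ref{twosided}), the map $f\mapsto f(T)$ extends to a contractive idempotent with range $H$, so it is $P_H$. As $(zf)(T)=Tf(T)$, we obtain $P_HM_z=TP_H$.

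For analyticity we argue as in \cite[Proposition 3.4]{Sh01}. Evaluation at $0$ and the form $\Phi$ extend continuously to $\cK$. So does $L$, because $\|Lf\|_{\cK}\leq\|f-f(0)\|_{\cK}$. By Fatou's lemma, $(\sum_{k\geq1}\Phi(L^kg))^{1/2}$ is a bounded seminorm on $\cK$. By density there is a constant $C''$ with
\begin{equation}\label{completed}
\|g\|_{\cK}^2\leq C''\Big(\|g(0)\|^2+\sum_{k\geq1}\Phi(L^kg)\Big),\quad g\in\cK.
\end{equation}
Let $g\in\bigcap_kM_z^k\cK$. Then $g(0)=0$ and $M_zL^{k+1}g=L^kg$ for $k\geq0$. Put $c_k=\|M_z^kg\|_{\cK}^2$ and $c_{-k}=\|L^kg\|_{\cK}^2$ for $k\geq0$. The $m$-th differences of this two-sided sequence vanish, so it is a polynomial. It is nonnegative and nondecreasing, hence bounded as $k\to-\infty$, hence constant. Now (\ref{defect}) gives $\Phi(L^kg)=0$ for all $k\geq1$, and $g=0$ by (\ref{completed}).
\end{proof}

We are ready for Theorem \ref{main1}, which we prove in a slightly longer form.

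\begin{theorem}\label{equivalence}
Let $T$ be an operator on $H$ and $m\geq2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ has an expansive analytic $m$-isometric lifting.
\item[(ii)] $T$ has an expansive $m$-isometric lifting.
\item[(iii)] There are an expansive $m$-isometry $S$ and a constant $C$ such that $\|p(T)\|\leq C\|p(S)\|$ for all matrix polynomials $p$.
\item[(iv)] There are an expansive $m$-isometry $S$ and operators $X$, $Y$ such that $T^k=YS^kX$ for all $k\geq0$.
\end{enumerate}
When $m=2$, these conditions are equivalent to (\ref{criterion}).
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) with $C=1$. By Lemma \ref{model}, (iv) implies (i).

Assume (iii). Then $p(S)\mapsto p(T)$ is a well defined completely bounded map on a subspace of the unital $C^*$-algebra generated by $S$. By the extension and representation theorems for completely bounded maps (\cite[Theorems 8.2 and 8.4]{Pa02}), every such map has the form $a\mapsto Y\pi(a)X$, where $\pi$ is a unital $*$-representation of that algebra and $X$, $Y$ are operators. Since $\pi(S)$ is again an expansive $m$-isometry, (iv) holds.

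Now let $m=2$. For a matrix polynomial $p$ and a constant vector $a$,
$$\|p(B_\zeta)(a\otimes1)\|^2=\|pa\|_{H^2}^2+\La D_\zeta(p)a,a\Ra.$$
So (\ref{criterion}) implies (iii) with $S=\bigoplus_{\zeta\in\T}B_\zeta$.

Conversely, let $S$ be a $2$-isometric lifting of $T$. Then $S^*\Delta S=\Delta$, so $\Delta^{1/2}S=U\Delta^{1/2}$ for an isometry $U$ on the closure of the range of $\Delta$. Applying (\ref{expansion}) in each coordinate, and omitting identity matrices from the notation, we get
$$p(S)=p(V)|K+\sum_{l\geq0}V^lW(L^{l+1}p)(U)\Delta^{1/2}.$$
The terms of the sum have orthogonal ranges. Extending $U$ and $V$ to unitary operators and using the spectral theorem, we find
$$\|p(T)\|\leq\|p(S)\|\leq\|p\|_\infty+\|\Delta\|^{1/2}\sup_{\zeta\in\T}\|D_\zeta(p)\|^{1/2}.$$
Since $\|p(\zeta)-p(0)\|=\|(Lp)(\zeta)\|\leq\|D_\zeta(p)\|^{1/2}$, this proves (\ref{criterion}).
\end{proof}

Condition (iv) is preserved by similarity, so we have the following consequence.

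\begin{corollary}\label{similarity}
For $m\geq2$, the class of operators with an expansive $m$-isometric lifting is invariant under similarity. In particular, so is the class of operators with a $2$-isometric lifting.
\end{corollary}

\section{Order of the lifting}

In this section integrals over $\T$ are taken with respect to normalized arc length. We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ that depends only on $m$ and, when an $m$-isometry $S$ is involved, on $S$.

\subsection{Growth below the critical exponent}
In the first lemma we use Peller's method \cite{Pe82} of estimating the dyadic pieces of a polynomial in a power bounded operator.

\begin{lemma}\label{two}
If $\sum_{k\geq0}(k+1)^{-3/2}\|T^k\|^2<\infty$, then $T$ has an analytic $2$-isometric lifting.
\end{lemma}
\begin{proof}
We verify (\ref{criterion}). Let $p=\sum a_kz^k$ be a matrix polynomial and $d=\sup_\zeta\|D_\zeta(p)\|^{1/2}$. For $N=1,2,4,\ldots$, let $w_N$ be the continuous function that vanishes outside $(N/2,2N)$, equals $1$ at $N$, and is linear on $[N/2,N]$ and on $[N,2N]$. Then
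$$p=p(0)+\sum_Np_N,\qquad p_N=\sum_kw_N(k)a_kz^k.$$
Summation by parts gives
$$p_N(\zeta)=\sum_{k\geq1}\big(w_N(k)-w_N(k-1)\big)\zeta^k(L^kp)(\zeta).$$
The squares of the differences $w_N(k)-w_N(k-1)$ add up to at most $3/N$. Hence $\|p_N\|_\infty\leq(3/N)^{1/2}d$.

Let $n=\lceil N/2\rceil$, $R_1(\zeta)=\sum_{l=0}^{n-1}\overline{\zeta}^{\,l}T^l$ and $R_2(\zeta)=\sum_{l=0}^{2N}\overline{\zeta}^{\,l}T^l$. For $n-1\leq k\leq2N$, the coefficient of $\overline{\zeta}^{\,k}$ in $R_1R_2$ is $nT^k$. So
$$p_N(T)=\frac1n\int_\T(I\otimes R_1)(p_N\otimes I)(I\otimes R_2).$$
By the Cauchy--Schwarz inequality and Parseval's identity,
$$\|p_N(T)\|\leq\frac1n\|p_N\|_\infty\sum_{l=0}^{2N}\|T^l\|^2\leq2\sqrt3\,d\,N^{-3/2}\sum_{l=0}^{2N}\|T^l\|^2.$$
Adding these inequalities, we get $\sum_N\|p_N(T)\|\lesssim d\sum_l(l+1)^{-3/2}\|T^l\|^2$. Thus (\ref{criterion}) holds and Theorem \ref{equivalence} applies.
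\end{proof}

For $m\geq3$ it is enough to combine Theorem \ref{equivalence} with a weighted form of Rota's model (\cite{Mu88,Ro60}).

\begin{lemma}\label{higher}
Let $m\geq3$. If $\sum_{k\geq0}(k+1)^{1-m}\|T^k\|^2<\infty$, then $T$ has an expansive analytic $m$-isometric lifting.
\end{lemma}
\begin{proof}
Let $K$ be the completion of $H[z]$ in the norm $\|f\|^2=\sum(k+1)^{m-1}\|h_k\|^2$. Multiplication by $z$ is an expansive $m$-isometry $S$ on $K$. The map $Yf=f(T)$ is bounded by the Cauchy--Schwarz inequality. If $X$ is the inclusion of the constants, then $T^k=YS^kX$.
\end{proof}

\subsection{The case of the critical exponent}
Fix $m\geq2$, and put
$$\alpha=\alpha_m,\qquad s=\frac{m-1}2,\qquad N_j=8^j\quad(j\geq1).$$
We will produce a sequence $(\psi_k)$ that has the form $\La T^kv,v'\Ra$ for an operator $T$ with $\|T^k\|=O(k^\alpha)$, but does not have this form for any $m$-isometry. The $m$-isometries in this subsection need not be expansive.

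The frequencies of a trigonometric polynomial $f$ are the integers $k$ with $\widehat f(k)\neq0$. A bar denotes complex conjugation on $\T$, and $\partial=z\frac{d}{dz}$. We use Bernstein's inequality $\|\partial f\|_\infty\leq N\|f\|_\infty$ for $f$ of degree at most $N$. For an $m$-isometry $S$ we define operators $A_r$ by
$$S^{*k}S^k=\sum_{r=0}^{m-1}k^rA_r,\quad k\geq0.$$

\begin{lemma}\label{bernstein}
Let $S$ be an $m$-isometry, $N$ a positive integer, and $F$ a scalar polynomial of degree at most $N$. Then
$$\|F(S)\|\lesssim N^s\|F\|_\infty,\qquad\|A_rF(S)\|\lesssim N^{\min(s,2s-r)}\|F\|_\infty.$$
\end{lemma}
\begin{proof}
Let $x$ be a unit vector and $q(t)=\|S^tF(S)x\|^2$. For $0\leq t\leq mN$, the vector $S^tF(S)x$ is the coefficient of $\overline{\zeta}^{\,t}$ in $F(\zeta)\sum_{l=0}^{(m+1)N}\overline{\zeta}^{\,l}S^lx$. By Parseval's identity,
$$\sum_{t=0}^{mN}q(t)\leq\|F\|_\infty^2\sum_{l=0}^{(m+1)N}\|S^lx\|^2\lesssim N^m\|F\|_\infty^2.$$
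Since $q$ is a polynomial of degree less than $m$, its $m$-th difference with step $u$ vanishes. So $q(0)\leq\sum_{i=1}^m\binom mi q(iu)$ for $u=1,\ldots,N$. Averaging over $u$ gives
$$q(0)\leq\frac{2^m}N\sum_{t=0}^{mN}q(t)\lesssim N^{m-1}\|F\|_\infty^2.$$
This is the first estimate, and it implies $\|A_rF(S)\|\lesssim N^s\|F\|_\infty$.

For $k=0,N,\ldots,(m-1)N$, the first estimate also gives
$$\|S^{*k}S^kF(S)\|\leq\|S^k\|\,\|(z^kF)(S)\|\lesssim N^{2s}\|F\|_\infty.$$
By Lagrange interpolation, $N^rA_rF(S)$ is a linear combination of these $m$ operators with coefficients independent of $N$. Hence $\|A_rF(S)\|\lesssim N^{2s-r}\|F\|_\infty$.
\end{proof}

The next lemma shows that polynomials at different scales act almost orthogonally, apart from one term. That term occurs only for odd $m$. We set $A_s=0$ when $m$ is even.

\begin{lemma}\label{orthogonal}
Let $S$ be an $m$-isometry and $v$ a unit vector. Let $j_0\geq2$ and $J=j_0^2$. For $j_0\leq j\leq J$, let $f_j$ be a polynomial with frequencies in $[N_j,6N_j]$ and $\|f_j\|_\infty\leq\eta_jN_j^{-s}$. Put $p_j=f_{j_0}+\cdots+f_j$. Then
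$$\bigg|\,\|p_J(S)v\|^2-2\re\sum_{j=j_0+1}^J\Big\La A_s\big(f_j\overline{\partial^sp_{j-1}}\big)(S)v,v\Big\Ra\bigg|\lesssim\sum_{j=j_0}^J\eta_j^2,$$
where the sum on the left is absent for even $m$.
\end{lemma}
\begin{proof}
By Lemma \ref{bernstein}, $\|f_j(S)v\|\lesssim\eta_j$. Let $i<j$. If $k$ is a frequency of $f_i$, then $k<N_j$, so $z^{-k}f_j$ is a polynomial and
$$\La f_j(S)v,S^kv\Ra=\La S^{*k}S^k(z^{-k}f_j)(S)v,v\Ra.$$
Multiplying by $\overline{\widehat{f_i}(k)}$ and summing over $k$, we obtain
$$\La f_j(S)v,f_i(S)v\Ra=\sum_{r=0}^{m-1}\Big\La A_r\big(f_j\overline{\partial^rf_i}\big)(S)v,v\Big\Ra.$$
The terms with $r=s$ make up the sum displayed in the lemma. By Lemma \ref{bernstein} and Bernstein's inequality, a term with $r<s$ has modulus $\lesssim\eta_i\eta_jN_i^{r-s}$, and a term with $r>s$ has modulus $\lesssim\eta_i\eta_j(N_i/N_j)^{r-s}$. In both cases $|r-s|\geq1/2$. Up to a constant factor, these terms therefore contribute at most
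$$\sum_{i<j}\eta_i\eta_j\big(8^{-j_0/2}+8^{-(j-i)/2}\big)\leq\big(j_0^2\,8^{-j_0/2}+1\big)\sum_j\eta_j^2.$$
The factor in parentheses on the right is bounded.
\end{proof}

We now define the sequence. For $N$ a power of $2$, the Rudin--Shapiro polynomials (\cite{Ru59}) are given by
$$P_1=Q_1=1,\qquad P_{2N}=P_N+z^NQ_N,\qquad Q_{2N}=P_N-z^NQ_N.$$
They have degree $N-1$ and coefficients $\pm1$, and $|P_N|^2+|Q_N|^2=2N$ on $\T$. Let
$$F_j=\frac{z^{2N}P_N+z^{4N}Q_N}{2\sqrt N},\qquad N=N_j.$$
Then $\|F_j\|_\infty\leq1$, and the frequencies of $F_j$ lie in $[2N_j,5N_j)$. All frequencies of $|F_j|^2-\frac12$ have modulus greater than $N_j$. So for a trigonometric polynomial $g$ of degree at most $N_j$,
\begin{equation}\label{mean}
\int_\T|F_j|^2g=\tfrac12\widehat g(0).
\end{equation}
By the recursion, on a dyadic subinterval of $[0,N)$ of length $\ell$ the coefficients of $P_N$ and of $Q_N$ agree with those of $\pm P_\ell$ or $\pm Q_\ell$. An interval of integers is a disjoint union of dyadic intervals, at most two of each length. It follows that for every finite interval $I$ of integers,
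\begin{equation}\label{segment}
\Big\|\sum_{k\in I}\widehat{F_j}(k)z^k\Big\|_\infty\lesssim\Big(\frac{|I|}{N_j}\Big)^{1/2}.
\end{equation}
Put
$$\sigma_j=\sum_{l=1}^{N_j}l^{-2\alpha},\qquad\Psi_j=N_j^{\alpha+1/2}\sigma_j^{-1/2},\qquad\psi_k=\sum_{j\geq1}\Psi_j\widehat{F_j}(k).$$
The number $\sigma_j$ is comparable to $N_j^{1/2}$ if $m=2$, to $j$ if $m=3$, and to $1$ if $m\geq4$. In all three cases
\begin{equation}\label{gamma}
\gamma_j:=\Psi_jN_j^{-s}=N_j^{\alpha+1-m/2}\sigma_j^{-1/2}\gtrsim j^{-1/2}.
\end{equation}

The operator in the following lemma is a weighted relative of Foguel's example \cite{Fo64}.

\begin{lemma}\label{example}
There are an operator $T$ and unit vectors $v$, $v'$ such that $\|T^n\|\lesssim(n+1)^\alpha$ and $\La T^nv,v'\Ra=\psi_n$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Let $H$ have the orthogonal basis $\{e_k\}_{k\geq0}\cup\{e_l'\}_{l\geq0}$, where $\|e_k\|=(k+1)^\alpha$ and $\|e_l'\|=(l+1)^{-\alpha}$. Define $T$ on the linear span by $Te_0'=0$, $Te_l'=e_{l-1}'$ for $l\geq1$, and
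$$Te_k=\begin{cases}e_{k+1}+\Psi_j\sum_{l\geq0}\widehat{F_j}(N_j+l)e_l',&k+1=N_j\text{ for some }j\geq1,\\ e_{k+1},&\text{otherwise}.\end{cases}$$
By induction on $n$,
$$T^ne_k=e_{k+n}+\sum_{j:\,k<N_j\leq k+n}\Psi_j\sum_{l\geq0}\widehat{F_j}(k+l+n)e_l'.$$
In particular $\La T^ne_0,e_0'\Ra=\psi_n$, and we take $v=e_0$, $v'=e_0'$.

Fix $n\geq1$. The maps $e_k\mapsto e_{k+n}$ and $e_l'\mapsto T^ne_l'$ have norm at most $(n+1)^\alpha$. The remaining part of $T^n$ is $\sum_jZ_j$, where in the normalized bases $Z_j$ has the entries
$$Z_j(l,k)=\frac{\Psi_j\widehat{F_j}(k+l+n)}{(k+1)^\alpha(l+1)^\alpha}\quad\text{if }k<N_j\leq k+n,$$
and zero otherwise. The nonzero entries have $k<N_j$ and $l<4N_j$. The norm of a Hankel matrix is at most the supremum norm of any of its symbols. So (\ref{segment}) gives, for finite intervals $I$ and $I'$,
\begin{equation}\label{hankel}
\Big\|\big(\widehat{F_j}(k+l+n)\big)_{l\in I',\,k\in I}\Big\|\lesssim\Big(\frac{|I|+|I'|}{N_j}\Big)^{1/2}.
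\end{equation}

\textbf{Case 1}. $N_j\geq2n$. The nonzero entries of $Z_j$ have $N_j/2\leq k<N_j$ and $N_j/2<l<4N_j$. By (\ref{hankel}) and the inequality $\sigma_j\geq N_j^{1-2\alpha}$,
$$\|Z_j\|\lesssim\Psi_jN_j^{-2\alpha}\leq1.$$
For different $j$ these ranges of $k$ are disjoint, and so are the ranges of $l$. Hence the sum of all $Z_j$ with $N_j\geq2n$ has norm $\lesssim1$.

\textbf{Case 2}. $N_j<2n$. Let $Z^{b,a}$ be the block of $Z_j$ with $2^a\leq k+1<2^{a+1}$ and $2^b\leq l+1<2^{b+1}$. It vanishes unless $2^a,2^b\leq4N_j$, and by (\ref{hankel}),
$$\|Z^{b,a}\|\lesssim\Psi_jN_j^{-1/2}\,2^{\max(a,b)/2}\,2^{-\alpha(a+b)}.$$
For fixed $a$ the blocks have orthogonal ranges, so
$$\Big\|\sum_{b\geq a}Z^{b,a}\Big\|\lesssim\Psi_jN_j^{-1/2}2^{-\alpha a}\Big(\sum_{2^b\leq4N_j}2^{b(1-2\alpha)}\Big)^{1/2}\lesssim2^{-\alpha a}N_j^\alpha.$$
Passing to adjoints, we get in the same way $\|\sum_{a>b}Z^{b,a}\|\lesssim2^{-\alpha b}N_j^\alpha$ for fixed $b$. Since $\alpha>0$, it follows that $\|Z_j\|\lesssim N_j^\alpha$. The sum of these bounds over $N_j<2n$ is $\lesssim n^\alpha$.

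The two cases give $\|T^n\|\lesssim(n+1)^\alpha$ on the linear span. Taking $n=1$ shows that $T$ extends to a bounded operator on $H$.
\end{proof}

For odd $m$ we must remove the exceptional term in Lemma \ref{orthogonal}. We do this by working with two polynomials at once. The recursion is adapted from Fournier's construction \cite{Fr74} of bounded analytic functions with prescribed lacunary coefficients.

\begin{lemma}\label{obstruction}
There do not exist an $m$-isometry $S$ and unit vectors $v$, $v'$ such that $\La S^kv,v'\Ra=\psi_k$ for all $k\geq0$.
\end{lemma}
\begin{proof}
Suppose they exist. For a polynomial $p$ put $\Lambda(p)=\sum_k\psi_k\widehat p(k)$. Then
\begin{equation}\label{functional}
|\Lambda(p)|\leq\|p(S)v\|.
\end{equation}
If the frequencies of $f$ lie in $[N_j,6N_j]$, then $\Lambda(f)=\Psi_j\int_\T f\overline{F_j}$.

Let $0<c\leq1$ be a constant, to be chosen depending only on $m$. For $j_0\geq2$ put
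$$J=j_0^2,\qquad\lambda=\sum_{j=j_0+1}^J\frac1j,\qquad\delta_j=\frac c{\sqrt{j\lambda}}\quad(j_0<j\leq J).$$
Then $\sum\delta_j^2=c^2$, and $\sum\delta_j\gamma_j\gtrsim c\sqrt\lambda$ by (\ref{gamma}). We will find a polynomial $p$ such that
\begin{equation}\label{goal}
\Lambda(p)=\frac12\sum_{j=j_0+1}^J\delta_j\gamma_j,\qquad\|p(S)v\|\lesssim1.
\end{equation}
Since $\lambda\to\infty$ as $j_0\to\infty$, this contradicts (\ref{functional}).

\textbf{Case 1}. $m$ is even. Take $c=1$ and $p=\sum_{j=j_0+1}^J\delta_jN_j^{-s}F_j$. Then (\ref{goal}) follows from (\ref{mean}) and Lemma \ref{orthogonal}.

\textbf{Case 2}. $m$ is odd, so $s$ is a positive integer. Let $n_0=N_{j_0}$, and let $E_j=N_j^{-s}z^{n_0}F_j$ for $j>j_0$. Start with $p_{j_0}=f_{j_0}=0$ and $q_{j_0}=g_{j_0}=n_0^{-s}z^{n_0}$. Writing $a_j=\partial^sp_j$ and $b_j=\partial^sq_j$, define for $j_0<j\leq J$
\begin{align*}
f_j&=\delta_jE_j\overline{b_{j-1}},&p_j&=p_{j-1}+f_j,\\
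g_j&=-\delta_jE_j\overline{a_{j-1}},&q_j&=q_{j-1}+g_j.
\end{align*}
If the frequencies of $p_{j-1}$ and $q_{j-1}$ lie in $[n_0,6N_{j-1}]$, then those of $f_j$ and $g_j$ lie in $[2N_j-6N_{j-1},5N_j]\subseteq[N_j,6N_j]$. By induction this holds for every $j$. By construction,
\begin{equation}\label{pair}
f_j\overline{\partial^sp_{j-1}}+g_j\overline{\partial^sq_{j-1}}=0.
\end{equation}

Let $M_j=\sup_\T(|a_j|^2+|b_j|^2)^{1/2}$, so that $M_{j_0}=1$. We claim that $M_j\leq2$ for all $j$ if $c$ is small enough. Put $\eta_{j_0}=1$ and $\eta_i=2\delta_i$ for $i>j_0$, and suppose that $M_i\leq2$ for $j_0\leq i<j$. Then
\begin{equation}\label{sizes}
\|f_i\|_\infty,\ \|g_i\|_\infty\leq\eta_iN_i^{-s},\quad j_0\leq i\leq j.
\end{equation}
By Bernstein's inequality, $\|\partial a_{j-1}\|_\infty+\|\partial b_{j-1}\|_\infty\lesssim\sum_{i=j_0}^{j-1}\eta_iN_i$. The Leibniz rule gives
$$(a_j,b_j)=(a_{j-1},b_{j-1})+\delta_j(\partial^sE_j)\big(\overline{b_{j-1}},-\overline{a_{j-1}}\big)+\rho_j,$$
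where $\rho_j$ collects the terms in which at least one derivative falls on $\overline{a_{j-1}}$ or $\overline{b_{j-1}}$. We have $\|\partial^{s-r}E_j\|_\infty\lesssim N_j^{-r}$ for $0\leq r\leq s$, and $a_{j-1}$, $b_{j-1}$ have degree less than $N_j$. Therefore
$$\|\rho_j\|_\infty\lesssim\delta_jN_j^{-1}\big(\|\partial a_{j-1}\|_\infty+\|\partial b_{j-1}\|_\infty\big)\lesssim\delta_j\sum_{i=j_0}^{j-1}\eta_i8^{i-j}.$$
At every point of $\T$, the vectors $(a_{j-1},b_{j-1})$ and $(\overline{b_{j-1}},-\overline{a_{j-1}})$ are orthogonal in $\C^2$ and have equal length. Hence, with constants depending only on $m$,
$$M_j\leq M_{j-1}(1+C_1\delta_j^2)^{1/2}+\|\rho_j\|_\infty\leq M_{j-1}+C_2\Big(\delta_j^2+\delta_j\sum_{i=j_0}^{j-1}\eta_i8^{i-j}\Big).$$
The same inequality holds at the earlier steps. Add these inequalities and apply the Cauchy--Schwarz inequality. Since $\sum\delta_i^2=c^2$ and $\sum\eta_i^2\leq5$, we get $M_j\leq1+C_3c$. The claim follows with $c=\min(1,1/C_3)$.

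Thus (\ref{sizes}) holds for all $i\leq J$. Apply Lemma \ref{orthogonal} to $p_J$ and to $q_J$ and add the results. The exceptional terms cancel by (\ref{pair}), so
$$\|p_J(S)v\|^2+\|q_J(S)v\|^2\lesssim1.$$
Finally, $z^{n_0}\overline{b_{j-1}}$ is a trigonometric polynomial of degree less than $N_j$ with constant term $1$. By (\ref{mean}),
$$\Lambda(f_j)=\delta_j\gamma_j\int_\T|F_j|^2z^{n_0}\overline{b_{j-1}}=\tfrac12\delta_j\gamma_j,\quad j_0<j\leq J.$$
So $p=p_J$ satisfies (\ref{goal}).
\end{proof}

Putting the lemmas together, we obtain Theorem \ref{main2} in the following form.

\begin{theorem}\label{sharp}
Let $m\geq2$.
\begin{enumerate}
\item[(i)] If $\|T^k\|=O(k^\alpha)$ for some $\alpha<\alpha_m$, then $T$ has an expansive analytic $m$-isometric lifting.
\item[(ii)] There is an operator $T$ on a separable Hilbert space with $\|T^k\|=O(k^{\alpha_m})$ that has no $m$-isometric lifting, expansive or not.
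\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $m=2$, then $2\alpha-3/2<-1$ and Lemma \ref{two} applies. If $m\geq3$, then $2\alpha+1-m<-1$ and Lemma \ref{higher} applies.

(ii) Let $T$, $v$, $v'$ be as in Lemma \ref{example}. A lifting $S$ of $T$ satisfies $\La S^kv,v'\Ra=\La T^kv,v'\Ra=\psi_k$. By Lemma \ref{obstruction}, $S$ is not an $m$-isometry.
\end{proof}

Since a power bounded operator need not be a contraction, the order $1$ never suffices, and the theorem can be restated as follows.

\begin{corollary}\label{order}
Let $t\geq0$. The least $m$ such that every operator with $\|T^k\|^2=O(k^t)$ has an $m$-isometric lifting is $2$ if $t<1/2$, and $\lfloor t\rfloor+3$ if $t\geq1/2$.
\end{corollary}

In this notation, the theorem of Badea, M\"uller and Suciu \cite{BMS21} gives the order $\lceil t\rceil+3$. Corollary \ref{order} shows that their order is optimal when $t$ is a positive integer, and lowers it for every other $t$. Every $2$-isometry extends to a Brownian unitary (\cite[Theorem 5.80]{AS}), so every power bounded operator, including the examples of Foguel and Pisier, has a Brownian unitary power dilation. We have not determined the optimal logarithmic factors at the exponent $\alpha_m$, nor whether the word ``expansive'' can be omitted from Corollary \ref{similarity} when $m\geq3$.

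\end{document}
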